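\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\Pp}{\mathcal P}
\newcommand{\ep}{\epsilon}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\vr}{\varphi}
\newcommand{\cz}{\mu_{\rm CZ}}
\newcommand{\rs}{\mu_{\rm RS}}
\DeclareMathOperator{\hyp}{hyp}

\begin{document}
\title{Elliptic symmetric Reeb orbits on arbitrary prequantization bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abreu and Macarini proved that a dynamically convex contact form on a prequantization bundle, invariant under a non-trivial finite subgroup of the circle, has an elliptic symmetric closed orbit, provided the base satisfies one of two sets of topological conditions. We remove these conditions, bound the period of the orbit, and weaken dynamical convexity to an optimal index threshold. The result follows from a sharp inequality between the index of a distinguished symmetric orbit and the number of its Floquet multipliers off the unit circle. This inequality needs neither convexity nor non-degeneracy.
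\end{abstract}
\maketitle

\section{Introduction}

Let $\alpha$ be a contact form on a closed connected manifold $M^{2n+1}$, $n\geq1$. For a closed Reeb orbit $\ga$, let $2\hyp(\ga)$ be the number of eigenvalues of its linearized Poincar\'e map that lie off the unit circle, counted with multiplicity. The orbit is \emph{elliptic} if $\hyp(\ga)=0$.

It was long conjectured that every convex hypersurface in $\R^{2n+2}$ has an elliptic closed orbit. Ekeland \cite{Ek} proved this under a pinching condition, and Dell'Antonio, D'Onofrio and Ekeland \cite{DDE} under antipodal symmetry. Some extra hypothesis is needed: Shibata \cite{Sh} and Wang \cite{Wa} recently found counterexamples of class $C^2$.

Abreu and Macarini \cite{AM1} extended both positive results to prequantization bundles, with convexity replaced by a version of the dynamical convexity of \cite{HWZ}. Their base must be either positively monotone with an even Morse function, or symplectically aspherical, with further conditions in each case. Later work treats convex forms on lens spaces \cite{AM2}, and multiplicity on prequantizations under pinching \cite{AGH} or under index and topological conditions \cite{GGM}. Closest to our existence statement is the work of Xie \cite{Xi}. It computes linearized contact homology without a filling, in the contractible class and under a condition on the Betti numbers of the base.

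Here we prove the main theorems of \cite{AM1} for every base over which the Conley--Zehnder index is an integer. In particular the base need not be semipositive. We do not use contact homology. Following Hofer and Viterbo \cite{HV}, we deform a holomorphic sphere by a Hamiltonian term. That this method yields \emph{some} closed orbit is known \cite{Lu,We}. The difficulty is to control its homotopy class and index in the presence of multiply covered spheres in the base. For this we use the stabilizing divisors of Cieliebak and Mohnke \cite{CM} (see also \cite{CW}), in a localized form.

\section{Statement of the results}

\subsection{Dynamical convexity}

Throughout, $(M,\xi)$ is a \emph{Boothby--Wang} manifold: $\xi=\ker\beta$, and the Reeb flow of $\beta$ is a free action of $S^1=\R/\Z$. Write $\pi:M\to N$ for the quotient map and $d\beta=\pi^*\om$. Let $\vr$ be a simple fiber and $a$ its free homotopy class. Let $G\subset S^1$ be the subgroup of order $m\geq1$, and let $\alpha=f\beta$, $f>0$, be $G$-invariant. A closed orbit is \emph{$G$-symmetric} if its image is $G$-invariant. Closed orbits need not be simple. Set
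\[
\Pp(\alpha)=\{G\text{-symmetric closed orbits of class }a\text{ with period in }[\min f,\max f]\}.
\]

We write $\rs$ for the Robbin--Salamon index and $\cz^-,\cz^+$ for the lower and upper semicontinuous extensions of the Conley--Zehnder index. \emph{Every statement about indices in this section assumes $c_1(\xi)|_{\pi_2(M)}=0$.} This is exactly the condition under which $\cz^\pm(\ga)-\rs(\vr)$ is a well defined integer for orbits of class $a$. It holds if $c_1(TN)=\lambda[\om]$ for any $\lambda\in\R$.

The two forms of dynamical convexity in \cite[Theorem A]{AM1} are
\[
\text{(DC}_+)\quad \cz^-(\ga)\geq\rs(\vr)-n,\qquad\qquad
\text{(DC}_-)\quad \cz^+(\ga)\leq\rs(\vr)+n,
\]
imposed on all orbits of class $a$. That theorem assumes $c_1(TN)=\lambda[\om]$ and one of the following:
\begin{itemize}
\item[(H1)] $\lambda>1$, $a=0$, and $N$ has a Morse function with only even indices;
\item[(H2)] $\om|_{\pi_2(N)}=0$ and $\pi_1(N)$ has no torsion.
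\end{itemize}
It gives a $G$-symmetric orbit of class $a$. For $m\geq2$, this orbit is elliptic under (H1) and (DC$_+$), and under (H2) and (DC$_-$).

\subsection{The main results}

\begin{thmA}
Let $(M^{2n+1},\xi)$ be any Boothby--Wang manifold, $G\subset S^1$ a subgroup of order $m\geq 1$ and $\alpha$ any $G$-invariant contact form supporting $\xi$. Then $\Pp(\alpha)\neq\emptyset$. If $c_1(\xi)|_{\pi_2(M)}=0$, there are orbits $\ga_-,\ga_+\in\Pp(\alpha)$, possibly equal, such that for every $k\geq1$
\begin{align*}
\cz^-(\ga_-^k)&\leq k\rs(\vr)-n-(km-1)\hyp(\ga_-),\\
\cz^+(\ga_+^k)&\geq k\rs(\vr)+n+(km-1)\hyp(\ga_+).
\end{align*}
\end{thmA}

Taking $k=1$ gives \cite[Theorem A]{AM1} without (H1) or (H2), and under a weaker index condition.

\begin{corollary}\label{cor1}
Let $m\geq2$. If every $\ga\in\Pp(\alpha)$ satisfies
\[
\cz^-(\ga)\geq\rs(\vr)-n-(m-2),
\]
then $\ga_-$ is elliptic. If every $\ga\in\Pp(\alpha)$ satisfies $\cz^+(\ga)\leq\rs(\vr)+n+(m-2)$, then $\ga_+$ is elliptic. In particular, each of {\rm(DC$_\pm$)} gives an elliptic $G$-symmetric orbit for which that inequality is an equality.
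\end{corollary}

Taking $m=1$ extends \cite[Theorem B]{AM1} in the same way.

\begin{corollary}
Let $G$ be trivial and $k\geq2$. If $\cz^-(\ga^k)\geq k\rs(\vr)-n-(k-2)$ for all $\ga\in\Pp(\alpha)$, then $\ga_-$ is elliptic. If $\cz^+(\ga^k)\leq k\rs(\vr)+n+(k-2)$ for all $\ga\in\Pp(\alpha)$, then $\ga_+$ is elliptic.
\end{corollary}

The second result shows that these bounds are sharp on every $M$.

\begin{thmB}
Suppose $c_1(\xi)|_{\pi_2(M)}=0$. For every $m\geq1$ and $0\leq q\leq n$ there are smooth $G$-invariant forms $\alpha=f\beta$, arbitrarily $C^1$-close to $\beta$, such that every $\ga\in\Pp(\alpha)$ is non-degenerate and
\[
\hyp(\ga)\geq q,\qquad |\cz(\ga)-\rs(\vr)|\leq n+(m-1)q.
\]
If $\om$ has a bounded primitive on the universal cover of $N$, this holds for all $G$-symmetric orbits of class $a$, whatever their period.
\end{thmB}

\begin{remark}
For these forms both inequalities of Theorem A are equalities when $k=1$. The case $q=1$ shows that $m-2$ cannot be replaced by $m-1$ in Corollary \ref{cor1}. Now take $m=1$, $q=n$, and let $N$ be a product of hyperbolic surfaces. We get smooth forms satisfying both (DC$_\pm$) whose orbits of class $a$ are all hyperbolic. So $G$ must be non-trivial in \cite[Theorem A]{AM1}. We claim nothing about the other orbits of these forms.
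\end{remark}

\subsection{Examples}

Let $N\subset\C P^{n+1}$, $n\geq2$, be a smooth hypersurface of degree $d$, and let $M$ be the link of its cone. Here $\lambda=n+2-d$. Condition (H2) never holds. Condition (H1) fails for all $d>n$, and also when $N$ has odd homology, as the cubic threefold does. Our results hold for every $d$, including the range $n+2<d\leq2n-1$ in which $N$ is not semipositive.

On $S^{2n+1}$ we have $\rs(\vr)=2n+2$. For starshaped hypersurfaces invariant under $e^{2\pi i/m}$, Corollary \ref{cor1} lowers the index threshold from $n+2$ to $n+4-m$.

\medskip\noindent{\bf Organization of the paper.} Section \ref{s:cz} contains the index theory. Section \ref{s:floer} introduces the Floer equation and proves uniform estimates for it. Theorems A and B are proved in Sections \ref{s:A} and \ref{s:B}.

\section{The Conley--Zehnder index}\label{s:cz}

\subsection{Trivializations}

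Since $\xi=\pi^*TN$, a frame of $T_xN$ trivializes $\xi$ along the fiber over $x$. From now on we use this trivialization, so that $\rs(\vr)=0$. A homotopy from a fiber to an orbit $\ga$ transports it to $\ga$, and hence to the iterates of $\ga$.

Two such homotopies differ by an element of $\pi_2(M)$ and a torus swept out by fibers. The class $c_1(\xi)$ vanishes on such tori. So the indices do not depend on the homotopy if $c_1(\xi)|_{\pi_2(M)}=0$.

\subsection{An iteration inequality}

The next lemma is a quantitative form of the argument of \cite{BTZ,DDE,AM1}. For a symplectic path, $\hyp$ refers to its endpoint.

\begin{lemma}\label{l:bott}
Let $\Phi$ be a path in ${\rm Sp}(2n)$ starting at the identity and let $j\geq1$. If $\cz^-(\Phi)\leq-n$, then $\cz^-(\Phi^j)\leq-n-(j-1)\hyp(\Phi)$. If $\cz^+(\Phi)\geq n$, then $\cz^+(\Phi^j)\geq n+(j-1)\hyp(\Phi)$.
\end{lemma}

\begin{proof}
We use Bott's function $B$ on the unit circle \cite{Lo}. It satisfies $\cz^-(\Phi^j)=\sum_{z^j=1}B(z)$ and $B(\bar z)=B(z)$, and it is locally constant off the spectrum of $\Phi(1)$. The splitting numbers $S^\pm(z)=\lim_{\theta\downarrow0}B(e^{\pm i\theta}z)-B(z)$ are non-negative, and their sum is at most the algebraic multiplicity of $z$. Since $S^+(1)=S^-(1)$, for $0<\theta\leq\pi$ we get
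\[
B(e^{i\theta})-B(1)\leq S^+(1)+\sum_{0<\theta'<\theta}S^+(e^{i\theta'})\leq n-\hyp(\Phi).
\]
So $B(1)\leq-n$ implies $B(z)\leq-\hyp(\Phi)$ for all $z\ne1$. Summing over the $j$-th roots of unity gives the first claim. The second follows from $\cz^+(\Phi)=-\cz^-(\Phi^{-1})$.
\end{proof}

\section{Floer spheres in a $\C P^1$-bundle}\label{s:floer}

In this section $\alpha=f\beta$ is non-degenerate. No symmetry and no condition on $c_1$ is assumed.

\subsection{The Hamiltonian}

Fix $0<c<c'<\min f$, a number $b>\max f$ that is not a period of $\alpha$, and $\eta\in(0,1)$. On $(0,\infty)\times M$ put $\Omega=d(r\beta)$ and $\rho=r/f$, and use the convention $\iota_{X_H}\Omega=-dH$. Let $H=h(\rho)$, where
\begin{itemize}
\item $h=0$ on $(0,1]$ and $h''>0$ on $(1,1+\eta)$;
\item $h'=b$ on $[1+\eta,\rho_1]$;
\item $h''<0$ on $(\rho_1,\rho_1+1)$, and $h$ is a constant $C$ on $[\rho_1+1,\infty)$.
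\end{itemize}
A non-constant $1$-periodic orbit of $H$ lies over a Reeb orbit $\ga$ of period $T=h'(\rho)<b$. Its action is $\rho T-h(\rho)$. Take $\rho_1$ so large that the orbits with $\rho>\rho_1$ have negative action and $C>(\rho_1+1)\max f+2$.

The orbits of positive action then lie in $\{1<\rho<1+\eta\}$. We call these \emph{convex orbits}. They form Morse--Bott circles, with lower and upper indices $\cz(\ga)$ and $\cz(\ga)+1$. For exponential convergence to such circles and the corresponding Fredholm theory we refer to \cite{BO}.

Set $R=C+c/2$ and choose $\ep\in(0,c/4)$ small. Then
\begin{equation}\label{e:const}
(R\Z-C)\cap[c,R]=\emptyset,\qquad \ep R<c(c-\ep).
\end{equation}
Let $X$ be the symplectic cut of $[\ep,R]\times M$ at both ends. It is a $\C P^1$-bundle $\pi:X\to N$ with sections $D_0=\{r=\ep\}$ and $D_\infty=\{r=R\}$. Put $D=D_0\cup D_\infty$. The forms $(r-\ep)\beta$ and $(R-r)\beta$ extend smoothly by zero over $D_0$ and $D_\infty$ respectively. For $A\in H_2(X)$, Stokes' theorem gives
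\begin{equation}\label{e:area}
\Omega(A)=R\,(A\cdot D_\infty)-\ep\,(A\cdot D_0).
\end{equation}
A class $A$ in $D_\infty$ has $A\cdot D_\infty=\om(A)$. A class $A$ in $D_0$ has $A\cdot D_0=-\om(A)$, and its Chern number in $X$ is $c_1(A)-\om(A)$. Here and below $c_1(A)$ refers to $TN$.

\subsection{Almost complex structures}

By Donaldson's theorem and \cite[Section 8]{CM}, there are a symplectic hypersurface $\Sigma\subset N$, dual to a positive multiple of $[\om]$, and an $\om$-tame $J_N$ preserving $T\Sigma$, with the following property.
\begin{itemize}
\item[(D)] Let $J'$ preserve $T\Sigma$ and be $C^\infty$-close to $J_N$. Then no non-constant $J'$-holomorphic sphere of area at most $R/\ep$ lies in $\Sigma$, and each such sphere meets $\Sigma$ in at least three points of its domain.
\end{itemize}
Fix $p\in N\setminus\Sigma$ and put
\[
V=\pi^{-1}(\Sigma)\cap\{r<c\},\qquad U=\{c<r<c'\}\cup\{R-2<r<R-1\}.
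\]
The function $H$ is locally constant on $\{r\leq c'\}\cup\{r\geq R-2\}$.

Call an almost complex structure \emph{split} if it is standard on the fibers, preserves the horizontal distribution $\xi$, and is tamed by $\om$ on $\xi$. Then $\pi^*\om$ is non-negative on complex lines and vanishes only on the vertical ones. Fix a split $J^*$ which is the lift of $J_N$ on $\{r\leq c\}$ and the lift of an $\om$-compatible structure on $\{r\geq c'\}$.

A smooth family $J=(J_z)_{z\in S^2}$ of $\Omega$-tame structures is \emph{admissible} if it equals $J^*$ on $\{r\geq c'\}\setminus U$, is split on $\{r\leq c\}$, and preserves $TV$. Positivity of intersections then holds for $D_0$, $D_\infty$ and $V$.

\subsection{The equation}

Write $z=e^{2\pi(s+it)}$. Let $\chi$ be smooth and non-decreasing, with $\chi=0$ for $s\leq0$ and $\chi=1$ for $s\geq1$. For $\tau\geq0$ set $\chi_\tau(s)=\chi(s)\chi(\tau-s)$, so that $\chi_0=0$. We consider maps $u:S^2\to X$ in the homology class of a fiber such that
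\begin{equation}\label{e:floer}
\partial_su+J_z(u)\big(\partial_tu-\chi_\tau(s)X_H(u)\big)=0,\qquad u(0)\in D_0,\quad u(\infty)\in D_\infty,
\end{equation}
with $J$ admissible. Their energy is $R-\ep+\iint\chi_\tau'H(u)\leq R+C$.

We use Gromov compactness for $C^0$-convergent almost complex structures \cite{IS}, applied to graphs. It says that a sequence of bounded energy has a subsequence converging locally to a solution with finitely many bubble trees attached. The convergence is in $W^{1,p}_{\rm loc}$ for all finite exponents away from the bubble points. Near these points images converge, and neither energy nor homology is lost. The following observation locates the bubbles.
\begin{itemize}
\item[(B)] If the maps miss $D_\infty$ and their limit is not contained in $D_\infty$, then the limit misses $D_\infty$ and all bubbles lie in $D_0$.
\end{itemize}
Indeed, over a small disc the total intersection number with $D_\infty$ is zero. Every non-constant component meeting $D_\infty$ contributes positively, even if it lies in $D_\infty$. So there is none. By \eqref{e:area} each bubble then has $A\cdot D_0<0$, so it lies in $D_0$.

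To fix the scale of $u$ we use
\[
F(u)=\int_{[-1,2]\times S^1}(r(u)-\ep)\,ds\,dt.
\]

\begin{lemma}\label{l:start}
There is $\delta_0\in(0,R-\ep)$ such that, for $J$ sufficiently $C^0$-close to $J^*$ and all $\tau$, every $u$ satisfying \eqref{e:floer} and $0<F(u)\leq\delta_0$ maps $[0,1]\times S^1$ into $\{r<c\}$.
\end{lemma}

\begin{proof}
Such a map is not contained in $D$. So it meets $D$ only at $0$ and $\infty$, transversally. If $J_\nu\to J^*$ and $F(u_\nu)\to0$, the limit on $(-1,2)\times S^1$ lies in $D_0$. By (B), so do the bubbles.
\end{proof}

From now on a \emph{solution} is a map satisfying \eqref{e:floer} with such a $J$ and with $F(u)\in[\delta_0/2,\delta_0]$. Put
\[
\A_u(s)=\int_{u(s,\cdot)}r\beta-\chi_\tau(s)\int_0^1H(u(s,t))\,dt.
\]
The function $\chi_\tau$ increases only on $[0,1]$, where $H(u)=0$. Hence $\A_u$ increases from $\ep$ to $R$, and its increments bound the energy. In particular the energy is less than $R$.

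\subsection{The reference structure}

Let $J^0$ be admissible and independent of $z$. Consider the Floer equation for $J^0$ with one of the coefficients $\chi_\tau$, $\chi(s)$, $\chi(-s)$ or $1$. Its domain is $S^2$ minus the poles near which the coefficient is $1$. A \emph{piece} is a map that satisfies this equation, is not contained in $D$, converges to a convex orbit at each deleted pole, and sends $\infty$ to $D_\infty$ if $\infty$ is not deleted.

All genericity statements refer to Floer's $C_\varepsilon$-spaces and the Sard--Smale theorem; see \cite{MS}.

\begin{lemma}\label{l:ref}
There is $J^0$, arbitrarily $C^\infty$-close to $J^*$ and equal to it outside $\{c<r<c'\}$, with the following properties.
\begin{enumerate}
\item[(i)] Through each of the two points of $D$ over $p$ passes exactly one stable $J^0$-curve in the fiber class. It is a regular embedded sphere disjoint from $\pi^{-1}(\Sigma)$. The function $F$ has positive derivative along dilations of its parametrization.
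\item[(ii)] No piece maps a non-empty open set into $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
A stable $J^*$-curve in the fiber class has $\int\pi^*\om=0$, so it is a fiber. Its normal operator is $\partial_s+J(z)\partial_t$ on maps $\zeta:S^2\to T_pN$. This operator has index $2n$, and its kernel consists of the constants because $\int\zeta^*\om_p=0$. So the fiber is regular. By compactness and the implicit function theorem, (i) holds for all nearby $J^0$.

For (ii), suppose that a piece $u$ maps a disc $O$ into $V$. Over $\{r<c'\}$ the map $u$ is proper, holomorphic and nowhere locally constant. For generic $c''\in(c,c')$, its part over $\{r\leq c''\}$ therefore factors as $v\circ\phi$. Here $\phi$ is a branched covering, and $v$ is a simple compact curve, embedded near its boundary and without closed components.

On such a surface, solutions of the linearized equation $D_v\zeta=0$ can take arbitrary values at finitely many points. Cut $\zeta$ off in an embedded collar of the boundary. The error is cancelled by a variation of $J^0$ supported in $\{c<r<c'\}$. Pulling back by $\phi$ gives elements of the kernel of the universal linearization at $(u,J^0)$. Their values at any $l$ points of $O$ with distinct $\phi$-images are arbitrary.

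Project the universal equation onto the image of its linearization. Near $(u,J^0)$, its zeros form a Banach manifold containing all nearby pairs of a piece and a structure. The condition that the $l$ points map to $V$ cuts out a submanifold of codimension $2l$. For large $l$, its projection to the space of structures is Fredholm of negative index, so it has meagre image. Countably many such neighborhoods and discs suffice.
\end{proof}

\subsection{Uniform estimates}

Fix $J^0$ as in Lemma \ref{l:ref}. Let $\sigma=\sigma(\tau)$ be either the function $0$ or the function $\tau$. It specifies the end of the neck $[0,\tau]\times S^1$ that we shall follow.

\begin{proposition}\label{p:est}
There are integers $S,L\geq2$ and finitely many functionals
\[
\Theta_k(u)=\iint g_k\big(s,u(s+\sigma,t)\big)e^{-2\pi ie_kt}\,ds\,dt,\qquad g_k\in C_c^\infty(\R\times X),\quad e_k\in\Z\setminus\{0\},
\]
such that, for all admissible $J$ in a $C^0$-neighborhood of $J^0$ and all $\tau$, every solution $u$ satisfies:
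\begin{enumerate}
\item[(a)] $\A_u(s)\geq c$ for $s\geq S$;
\item[(b)] all but at most $S$ of the strips $[j,j+1]\times S^1$, $j\in\Z\cap[0,\tau]$, map into $\{r>c',\ \rho<2\}$;
\item[(c)] $r(u)>R-1$ for $s\geq\tau+S$;
\item[(d)] fewer than $L$ points map to $V\cap\{r\leq c/2\}$;
\item[(e)] $\max_k|\Theta_k(u)|>2$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (a)--(d) it is enough to find the constants along a subsequence of any sequence of solutions $u_\nu$ with $J_\nu\to J^0$ in $C^0$.

(a) Let $u$ be the limit of $u_\nu$ on $\C$. The value of $F(u)$ shows that $u$ is not contained in $D$, and $\A_u\geq\ep$ away from the bubble points. We claim that some loop $u(s,\cdot)$ lies in $\{r>c\}$. As $s\to\infty$ the loops approach the set of periodic orbits, and those orbits which meet $\{r\leq c\}$ are constant. If the claim failed, $u$ would be holomorphic near $\infty$ and would extend with $u(\infty)\notin D_\infty$. Then $\lim_{s\to\infty}\A_u(s)\leq0$, a contradiction.

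For this $s$ and large $\nu$, the loop $u_\nu(s,\cdot)$ also lies in $\{r>c\}$. For a regular value $c''<c$, let $P$ be the part of the disc bounded by this loop on which $r\leq c''$. Then $\int_{\partial P}\beta-1=\int_P\pi^*\om\geq0$. So the energy on $P$ is $c''\int_{\partial P}\beta-\ep\geq c''-\ep$. Hence $\A_{u_\nu}(s)\geq c$.

(b) Let $s_\nu\to\infty$ with $s_\nu\leq\tau_\nu$, and let $u$ be a limit of $u_\nu(\cdot+s_\nu,\cdot)$. Take $s<-1$ such that $\{s\}\times S^1$ contains no bubble point, and put $\ell_\nu=u_\nu(s+s_\nu,\cdot)$. By (a), the actions of these loops lie in $[c,R]$.

Suppose that $u\subset D_\infty$. Then $u$ is constant, because its energy is less than $R$. The actions of $\ell_\nu$ approach $R\Z-C$, contradicting \eqref{e:const}.

Suppose that $u\subset D_0$. Let $P$ be the part of the disc $\{s'\geq s+s_\nu\}$ on which $r\leq c''$, with boundary $\Gamma-\ell_\nu$. Then $\int_\Gamma\beta\geq\int_{\ell_\nu}\beta$, so
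\[
R\geq c''\int_\Gamma\beta-\int_{\ell_\nu}r\beta\geq\int_{\ell_\nu}(c''-r)\beta.
\]
Let $c''\to c$ and note that $\int_{\ell_\nu}(r-\ep)\beta\to0$. The action of $\ell_\nu$ is thus at most $\ep R/(c-\ep)+o(1)$. This again contradicts \eqref{e:const}.

So $u\not\subset D$ and $\A_u\in[c,R]$. If $u$ is independent of $s$, it must be a convex orbit. Now suppose that the number of exceptional strips in (b) tends to infinity. We can then choose such strips $[s_\nu,s_\nu+1]\times S^1$ far from both ends, with energy tending to zero on larger and larger neighborhoods. The limit is a convex orbit without bubbles, a contradiction.

(c) The limit $u$ of $u_\nu(\cdot+\tau_\nu,\cdot)$ is not contained in $D$ and extends holomorphically over $\infty$. Since $\lim_{s\to\infty}\A_u(s)\in[c,R]$, we have $u(\infty)\in D_\infty$, and this limit equals $R$. So no energy concentrates at $\infty$, and the convergence is uniform there.

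(d) By (a)--(c), all the limits above are pieces, up to translation. The points in question lie in the unit disc and in a bounded number of strips. Pass to the limit around one of these sets. By Lemma \ref{l:ref}(ii), the limit meets $V$ in a discrete set. Surround its intersections with $V\cap\{r\leq c/2\}$ and its bubble points by finitely many small discs. On each disc the intersection number of $u_\nu$ with $V$ is eventually constant. By positivity, it bounds the number of points.

(e) Consider all limits of $u_\nu(\cdot+\sigma,\cdot)$, over all such sequences. By a diagonal argument they form a compact set for local convergence in measure. None is independent of $t$, since each has loops of positive action. So each satisfies $|\Theta|>3$ for some functional $\Theta$ of the stated form. Take a finite subcover and shrink the neighborhood of $J^0$.
\end{proof}

\section{Proof of Theorem A}\label{s:A}

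We reduce Theorem A to the following result, which involves no symmetry.

\begin{theorem}\label{t:exist}
On any Boothby--Wang manifold, every contact form $f\beta$ has closed orbits $\bar\ga_\pm$, with periods in $[\min f,\max f]$, and homotopies from a simple fiber to $\bar\ga_\pm$ for which $\cz^-(\bar\ga_-)\leq-n$ and $\cz^+(\bar\ga_+)\geq n$.
\end{theorem}

Indeed, $m\beta$ descends to a Boothby--Wang form of period one on $M/G$, and $f$ descends as well. Apply Theorem \ref{t:exist} there. The $m$-th iterates of the homotopies lift to $M$. They join a simple fiber to $G$-symmetric orbits $\ga_\pm$ of $\alpha$, whose periods equal those of $\bar\ga_\pm$. The linearized flow along $\ga_\pm^k$ is the $km$-th iterate of that along $\bar\ga_\pm$. Theorem A now follows from Lemma \ref{l:bott}.

To prove Theorem \ref{t:exist}, assume first that $f\beta$ is non-degenerate and use the setting of Section \ref{s:floer}. We impose $F(u)=\delta$, with $\delta\in(\delta_0/2,\delta_0)$, and treat two cases together:
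\[
\text{\bf Case }(+):\ \ \sigma=0,\ \ \pi(u(0))=p;\qquad\qquad
\text{\bf Case }(-):\ \ \sigma=\tau,\ \ \pi(u(\infty))=p.
\]

\subsection{A multivalued perturbation}

Let $\mathcal B$ be the space of pairs $(\tau,u)$, where $u$ is a map of high Sobolev class, in the fiber class, satisfying the conditions at $0$ and $\infty$. We require that fewer than $L$ points map to $V\cap\{r\leq c/2\}$ and that $u$ be transverse to $V$ at these points. This requirement is open. A \emph{decoration} of $(\tau,u)$ consists of
\begin{itemize}
\item a bijective labelling $(z_i)_{i\in I}$ of these points by a subset $I\subset\{1,\dots,L\}$;
\item for each $k$ with $\Theta_k(u)\neq0$, an angle $\theta_k\in S^1$ with $e^{2\pi ie_k\theta_k}\Theta_k(u)>0$.
\end{itemize}

Fix the following cut-off functions, with values in $[0,1]$:
\begin{itemize}
\item $w(r)$, equal to $1$ for $r\leq c/4$ and to $0$ for $r\geq c/3$;
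\item $\kappa$, equal to $1$ near $0$ and to $0$ on $[1/100,\infty)$;
\item $\psi$ on $\C$, equal to $1$ near $0$ and supported in the disc of radius $1/L$;
\item $\varrho$, equal to $0$ near $0$ and to $1$ on $[1,\infty)$.
\end{itemize}
There are two kinds of parameters. For $i\neq j$, let $Y_{ij}(z)$ be a family of $J_N$-antilinear endomorphisms of $TN$ that preserve $T\Sigma$ and vanish for $|z|\geq1$. We lift them horizontally to $X$. Let $K_k(z)$, $z\in S^2$, be families of $J^0$-antilinear endomorphisms of $TX$ that vanish outside $U$.

Given a decoration, put $w_i=w(r(u(z_i)))$ and
\begin{align}
Y(z)&=\sum_{i\neq j}w_iw_j\,\kappa\Big(\frac{|z_j-z_i|^2}{1+|z_i|^2}\Big)\prod_{l\in I}\Big(1-w_l\,\psi\Big(\frac{z-z_l}{z_j-z_i}\Big)\Big)\,Y_{ij}\Big(\frac{z-z_i}{z_j-z_i}\Big),\label{e:Y}\\
J_z&=J^0\exp\Big(w(r)Y(z)+\sum_k\varrho(|\Theta_k(u)|)\,K_k\big(e^{-2\pi(\sigma+i\theta_k)}z\big)\Big).\label{e:J}
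\end{align}
We take the parameters $C^\infty$-small. Then all these families are admissible and lie well inside the neighborhood of Proposition \ref{p:est}. A \emph{decorated solution} is a decorated pair satisfying \eqref{e:floer} for the structure \eqref{e:J}, with $F(u)=\delta$. The construction is equivariant under rotations of $S^2$.

For a sequence of decorated solutions the $J_z$ need not converge in $C^0$, because labelled points can collide. However, they are given by a fixed smooth function of convergent constants, of $e^{-2\pi\sigma}z$, and of the M\"obius maps $(z-z_l)/(z_j-z_i)$. Add these maps as components of the graph of $u$. We obtain curves of bounded area in a product of $X$ with spheres, holomorphic for smoothly convergent structures. So Gromov compactness and (B) still apply.

\subsection{Bubble trees}

We use a standard transversality statement; compare \cite[Section 6]{CM}.

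\begin{lemma}\label{l:jets}
Let $u$ solve a Floer or Cauchy--Riemann equation on a connected domain, with Fredholm linearization $D_u$. Suppose that $J$ can be varied freely near a point $(z_*,u(z_*))$, near which the Hamiltonian term vanishes and $du\neq0$. Then the universal linearization is onto. Given local solutions of $D_u\zeta=0$ near finitely many points, some element of its kernel agrees with them to any prescribed finite order.
\end{lemma}

\begin{proof}
We may move $z_*$ off the given points. Variations of $J$ produce a dense set of $(0,1)$-forms supported near $z_*$. Twist $u^*TX$ so that its sections vanish to the prescribed order at the given points. Then $D_u$ becomes a Cauchy--Riemann operator with bounded zeroth order term. By the similarity principle, no non-zero element of its cokernel vanishes near $z_*$. So the universal operator is onto, with or without the twist. Now cut off the local solutions and correct the error by a twisted section.
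\end{proof}

\begin{lemma}\label{l:tree}
For generic small $(Y_{ij})$ and each $A\in H_2(N)$, there are countably many manifolds of dimension at most $2n+2c_1(A)-4$, with smooth maps to $N$, with the following property. Whenever decorated solutions develop a non-constant bubble tree of class $A$ in $D_0\cong N$, its attaching point lies in the image of one of these maps. For trees passing through $p$, manifolds of dimension at most $2c_1(A)-2$ suffice. The manifolds depend only on $(Y_{ij})$.
\end{lemma}

\begin{proof}
A non-constant component $v$ is a limit of affine rescalings $u_\nu(a_\nu+b_\nu z)$, with $\infty$ pointing towards the root. Its $\om$-area is at most $R/\ep$. Call a label \emph{finite} if its rescaled position converges to some $\zeta_i\in\C$. Finite labels eventually have $w_i=1$.

The sphere $v$ is holomorphic for a domain-dependent structure $C^0$-close to $J_N$. By (D) and $C^0$-compactness, it is not contained in $\Sigma$ if the $Y_{ij}$ are small. Further bubbles have positive intersection number with $\Sigma$. Hence every point of $v^{-1}(\Sigma)\cap\C$ is one of the $\zeta_i$.

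Consider the limit on $v$ of the term $(i,j)$ in \eqref{e:Y}. If $|z_j-z_i|/|b_\nu|$ stays bounded, the argument of $Y_{ij}$ tends to infinity away from one point, unless $i,j$ are finite and $\zeta_i\neq\zeta_j$. If this ratio tends to infinity, the limit is independent of $z$. So if the $\zeta_i$ took fewer than two values, $v$ would be holomorphic for a single structure $C^\infty$-close to $J_N$. This contradicts (D).

In particular there is a finite label $l$. Its factor $1-w_l\psi$ kills every term with $|z_j-z_i|/|b_\nu|\to\infty$. Thus $v$ is holomorphic for $J_N\exp Y_\zeta$. Here $Y_\zeta$ is \eqref{e:Y} for the finite labels, summed over the pairs with $\zeta_i\neq\zeta_j$, with $w$ and $\kappa$ replaced by $1$. This equation involves only the positions $\zeta_i$ on $v$ itself.

Choose a pair with $\zeta_i\neq\zeta_j$. It determines the location and scale of $v$, so $Y_{ij}$ occurs in the equation of no other component. Its coefficient is non-zero on an open subset of $\{|z-\zeta_i|<|\zeta_j-\zeta_i|\}$, because $L$ discs of radius $1/L$ do not cover the unit disc. Hence Lemma \ref{l:jets} applies to each component independently. For generic $(Y_{ij})$, all the equations and incidence conditions below are therefore transverse.

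Collapse the constant components and let $k\geq1$ components remain. Each is attached at $\infty$ either to the root point or to a finite point of another component. The dimensions add up as follows.
\begin{itemize}
\item A component of class $A'$, modulo affine maps, contributes $2n+2c_1(A')-4$. Its matching condition at $\infty$ subtracts $2n$.
\item The root point contributes $2n$.
\item Each of the at most $k-1$ finite attaching points contributes $2$.
\item Every other position $\zeta_i$ maps to $\Sigma$ and contributes $2-2=0$.
\end{itemize}
The total is at most $2n+2c_1(A)-2k-2\leq2n+2c_1(A)-4$. Passing through $p$ lowers it by at least $2n-2$. There are countably many combinatorial types.
\end{proof}

\subsection{Principal components}

Fix $(Y_{ij})$ as in Lemma \ref{l:tree}. The remaining parameters are $(K_k)$, $\delta$, and complex factors close to $1$ by which we multiply the $\Theta_k$.

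\begin{proposition}\label{p:main}
For generic values of these parameters the following hold.
\begin{enumerate}
\item[(i)] The equation defined by any locally continued decoration is transverse at every decorated solution. Its solution space, including $\tau$, has dimension $2$.
\item[(ii)] A sequence of decorated solutions with $\tau_\nu$ bounded has a subsequence converging in $\mathcal B$ to a decorated solution.
\item[(iii)] Suppose that there are decorated solutions with $\tau_\nu\to\infty$. Then $f\beta$ has a closed orbit $\ga$ with period in $[c/(1+\eta),b]$, and a homotopy from a simple fiber to $\ga$, such that $\cz(\ga)\geq n$ in Case $(+)$ and $\cz(\ga)\leq-n$ in Case $(-)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{The limit.} Use the coordinate $e^{-2\pi\sigma}z$ and pass to a limit $u$. Its domain is $S^2$ if $\tau_\nu$ is bounded. Otherwise it is $\C$ in Case $(+)$ and $S^2\setminus\{0\}$ in Case $(-)$.

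The map $u$ is not contained in $D$, by $F(u)=\delta$ or by Proposition \ref{p:est}(b). There is no bubble at $\infty$: by (c) and \eqref{e:area} it would have area at least $R$. By (B), all bubbles lie in $D_0$. At a puncture, (a) and (b) show that $u$ converges to a convex orbit of action at least $c$. The period of the underlying Reeb orbit $\ga$ is therefore in $[c/(1+\eta),b]$.

The maps $u_\nu$ meet $D_0$ only at $0$, and do so transversally. Conservation of intersection numbers gives the key constraint:
\begin{itemize}
\item[$(*)$] at a point carrying a tree of class $A$, the map $u$ meets $D_0$ with multiplicity $\om(A)$, or $\om(A)+1$ if the point is $0$.
\end{itemize}

The equation for $u$ is given by \eqref{e:Y} and \eqref{e:J} with the limiting positions and angles. Terms of colliding pairs disappear. Labels that run into the puncture disappear too, because of $\kappa$. If $\sigma\to\infty$, the denominator $1+|z_i|^2$ becomes $|z_i|^2$. Labels at bubble points or at $0$ have weight $1$. Every other label lies at a point with $u(z_i)\in V$ and has weight $w(r(u(z_i)))$. So the equation does not depend on the rest of the limiting configuration.

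\emph{The dimension without bubbles.} Call it $d_0$. For finite $\tau$, spheres in the fiber class have index $2(n+1)+4$. The conditions at the poles subtract $4+2n$, the condition $F=\delta$ subtracts $1$, and $\tau$ adds $1$. So $d_0=2$.

Let $\tau_\nu\to\infty$. Restrict $u_\nu$, for large $\nu$, to a disc around the remaining pole whose boundary is close to the limit orbit. This disc meets $D$ only at its center, transversally. Its projection to $M$ gives a homotopy from a simple fiber to $\ga$. Let $\mu=\cz(\ga)$ for this homotopy.

Together with the vertical frame, the resulting trivialization gives the disc relative Chern number $1$. Let the asymptotic orbit move in its Morse--Bott circle. The index is then $(n+1)+2+(\mu+1)$ in Case $(+)$ and $(n+1)+2-\mu$ in Case $(-)$. The conditions at the center subtract $2+2n$. The condition $F=\delta$ survives only in Case $(+)$. Thus
\begin{equation}\label{e:dim}
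d_0=\mu-n+1\ \text{ in Case }(+),\qquad d_0=-\mu-n+1\ \text{ in Case }(-).
\end{equation}

\emph{The strata.} A stratum records $u$, its special points, its angles and, for each tree, a point of one of the manifolds of Lemma \ref{l:tree} lying over the attaching point. A labelled position other than $0$ and the bubble points contributes $2-2=0$ to the dimension. A tree of class $A$ at a point other than $0$ changes the dimension by at most
\[
-2\big(c_1(A)-\om(A)\big)+2-2\om(A)+\big(2n+2c_1(A)-4\big)-2n=-2.
\]
The five terms come from the class of $u$, the position of the point, $(*)$, Lemma \ref{l:tree}, and the matching in $N$.

For a tree at $0$ the term $+2$ is absent, which gives $-4$ in Case $(-)$. In Case $(+)$ the constraint at $p$ passes from $u$ to the tree. The change is then at most
\[
-2c_1(A)+2n+\big(2c_1(A)-2\big)-2n=-2.
\]
For finite $\tau$ and no bubbles, we also consider the strata on which $u$ is tangent to $V$ somewhere, or $u(0)\in V$. These have codimension $2$, since the normal part of $du$ is complex linear.

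\emph{Transversality.} Regard the points $x_i=u(z_i)\in V$ and the non-zero values of the $\Theta_k$ as additional variables, tied to $u$ by additional equations. With all finite-dimensional variables frozen, we have an ordinary Floer equation.

The map $u$ crosses $U$, where it is holomorphic and non-constant. By Proposition \ref{p:est}(e), some $K_k$ has coefficient $1$. So Lemma \ref{l:jets} applies. It makes the equation and all pointwise conditions jointly transverse. This includes $(*)$: near $D_0$ the normal component of $u$ is a holomorphic section of a line bundle, and local solutions of the linearized equation realize all its holomorphic jets.

The remaining equations involve $F$ and the $\Theta_k$. Each is made transverse by its own parameter, $\delta$ or a complex factor, which occurs nowhere else. Hence, for generic parameters, the countably many strata are manifolds of the dimensions computed above. This proves (i).

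\emph{Conclusion.} Rotations act on each stratum without fixed points, since some $\Theta_k(u)\neq0$. So a non-empty stratum has dimension at least $1$. If $\tau_\nu\to\infty$ we get $d_0\geq1$, and (iii) follows from \eqref{e:dim}.

If $\tau_\nu$ is bounded, then $d_0=2$, so there are neither bubbles nor tangencies. Labels cannot collide, since a collision without a bubble produces a tangency. The structures therefore converge smoothly, and so do the maps. The limit lies in $\mathcal B$ by Proposition \ref{p:est}(d). Any unlabelled intersection point lies on $\{r=c/2\}$, has weight zero, and may be labelled arbitrarily. This proves (ii).
\end{proof}

\subsection{Stretching the neck}

We show that $\tau$ is unbounded on the set of decorated solutions.

Near a point of $\mathcal B$, continue its finitely many decorations and give the resulting equations equal weights of sum one. On overlaps these weighted lists agree locally. Indeed, a point crossing $\{r=c/2\}$ has $w_i=0$, and a functional passing through zero has $\varrho(|\Theta_k|)=0$. Neither affects \eqref{e:J}. Moreover, every decoration has the same number of extensions to the extra points and angles.

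Rotations act freely on solutions, because $du(\infty)\neq0$. Up to compact terms, each linearization is a complex linear Cauchy--Riemann operator on $S^2$ with complex point constraints, one real variable $\tau$ and one real equation $F=\delta$. This orients all the local solution spaces compatibly.

Suppose that $\tau$ is bounded. By Proposition \ref{p:main}(i) and (ii), the solutions modulo rotation form a compact oriented weighted branched $1$-manifold, with boundary at $\tau=0$. The signed weights of its boundary points add up to zero \cite{CMS}. To see this directly, take a partition of unity $\{\phi_j\}$ subordinate to the local lists, integrate $d\phi_j$ over the weighted branches, and sum over $j$.

On the other hand, for small parameters every solution with $\tau=0$ is $C^0$-close to the sphere of Lemma \ref{l:ref}(i). So it has no labels, and its structure is $C^\infty$-close to $J^0$. By the implicit function theorem, each local equation has exactly one solution modulo rotation, and all have the same sign. The boundary weight is $\pm1$, a contradiction.

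Hence Proposition \ref{p:main}(iii) applies in both cases. For an arbitrary $f$, choose non-degenerate forms $f_\nu\beta\to f\beta$ in $C^\infty$, and let $c\to\min f$, $b\to\max f$ and $\eta\to0$. Subsequences of the orbits converge to orbits $\bar\ga_\pm$ with periods in $[\min f,\max f]$. Give each limit the homotopy of a sufficiently close approximating orbit. Semicontinuity yields $\cz^-(\bar\ga_-)\leq-n$ and $\cz^+(\bar\ga_+)\geq n$. This proves Theorem \ref{t:exist}, and with it Theorem A. \qed

\section{Proof of Theorem B}\label{s:B}

We prescribe the linearized flows of the short orbits by a logarithmic cut-off. This is a familiar device, used for instance in \cite{Sh}.

\begin{proposition}\label{p:model}
Let $g$ be a Morse function on $N$. For each critical point $x_0$, let $\Phi_{x_0}$ be a non-degenerate symplectic path of index $n-{\rm ind}(x_0)$. There are smooth functions $f$, arbitrarily $C^1$-close to $1$, such that the closed orbits of $f\beta$ with period in $[1/2,3/2]$ are exactly the simple fibers over the critical points. Their linearized flows are homotopic to the $\Phi_{x_0}$ with fixed endpoints.
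\end{proposition}

\begin{proof}
Write $f=e^{-Q}$ and start with $Q=\varepsilon g\circ\pi$. The Reeb field projects to a $C^1$-small vector field on $N$. For small $\varepsilon$, this field has no non-constant orbit of period at most $3/2$ \cite{Yo}.

Near a critical fiber choose coordinates $(\theta,x)\in S^1\times\R^{2n}$ with $\beta=d\theta+\lambda_0$, where $\lambda_0$ is the radial Liouville form. For any $Q$, the Reeb trajectories satisfy
\begin{equation}\label{e:ode}
\frac{dx}{d\theta}=\frac{X_Q+(\partial_\theta Q)\,x/2}{1-\lambda_0(X_Q)},
\end{equation}
where $X_Q$ is the Hamiltonian vector field in the variable $x$.

The quadratic part $P^0$ of $\varepsilon g$ generates a path of index $n-{\rm ind}(x_0)$. Non-degenerate paths of equal index are homotopic through non-degenerate paths \cite{Lo}. So there is a smooth family $P^\varsigma_\theta$, $\varsigma\in[0,1]$, of $1$-periodic quadratic forms starting at $P^0$, whose time-one maps $A^\varsigma$ do not have the eigenvalue $1$. We choose it so that $P^1$ generates $\Phi_{x_0}$ up to homotopy with fixed endpoints.

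For small $r_0$, choose a function $\varsigma(r)\in[0,1]$, equal to $1$ near $0$ and to $0$ for $r\geq r_0$, with $|r\varsigma'(r)|\leq r_0$. Add $P_\theta^{\varsigma(|x|)}(x)-P^0(x)$ to $Q$. This change is $O(r_0)$ in $C^1$. Equation \eqref{e:ode} becomes
\[
dx/d\theta=X_{P_\theta^{\varsigma}}(x)\big|_{\varsigma=\varsigma(|x|)}+O(r_0|x|+|x|^2),
\]
with constants independent of $r_0$.

During one turn of a trajectory meeting $\{0<|x|\leq r_0\}$, the quantity $\log|x|$ changes by a bounded amount. So $\varsigma$ changes by $O(r_0)$, and the return map is $x\mapsto A^{\varsigma(|x|)}x+O(r_0|x|)$. For small $r_0$ its only fixed point is $0$. Finally, closed orbits with period in $[1/2,3/2]$ make exactly one turn, since the Reeb field is $C^0$-close to that of $\beta$.
\end{proof}

Apply the proposition on $M/G$. At a critical point put $j=n-{\rm ind}(x_0)$, and let $\Phi_{x_0}$ be the direct sum of the following $n$ planar paths:
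\begin{itemize}
\item $n-|j|$ positive hyperbolic paths of index $0$;
\item $\min(|j|,q)$ negative hyperbolic paths of index ${\rm sign}(j)$;
\item in the remaining planes, rotations by the angle ${\rm sign}(j)/m$.
\end{itemize}
Its $m$-th iterate is non-degenerate, and
\[
\hyp(\Phi_{x_0})=n-|j|+\min(|j|,q)\geq q,\qquad
|\cz(\Phi_{x_0}^m)|=|j|+(m-1)\min(|j|,q)\leq n+(m-1)q.
\]

Pull $f$ back to $M$ and put $\alpha=f\beta$. A $G$-symmetric orbit $\ga$ with period $T$ near $1$ is simple and close to a fiber. So the element $1/m\in G$ acts on it by the time shift $T/m$. Thus $\ga$ projects to the $m$-th iterate of one of the orbits above. This proves the first assertion.

Suppose now that $\om$ has a bounded primitive $\vartheta$ on the universal cover of $N$. Over that cover we can write $\beta=d\theta+\vartheta$. An orbit of class $a$ lifts to a closed curve with $\int d\theta=1$. The form $d\theta$ is uniformly close to $1$ on the Reeb field of $\alpha$. So every such orbit has period near $1$, and the second assertion follows. \qed

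\end{document}
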